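\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of Stochastic Stability for Monotone Economies
in Regenerative Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Foss, Shneer, Thomas and
Worrall for monotone stochastic recursions with a regenerative driving
sequence. The proof applies the splitting condition directly to a renewal
equation. It needs no coupling, and its only input from renewal theory is the
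classical discrete renewal theorem. It treats the state and the shock jointly,
under the original hypotheses.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main result (Theorem~2) of \citet{FSTW},
henceforth FSTW. That result concerns the stochastic recursion
\begin{equation}\label{eq:srs}
X_{t+1}=f(X_t,Z_t),\qquad t=0,1,\ldots,
\end{equation}
on a compact interval, where $f$ is increasing in the state $X_t$ and the
shocks $\{Z_t\}$ are regenerative. Under a splitting condition, the
distribution of $X_t$ converges uniformly to a limit that does not depend on
$X_0$. In economics, $f$ is typically a policy function, and FSTW apply their
theorem to precautionary saving, optimal growth and risk sharing with limited
commitment.

Three lines of work are relevant. First, for independent and identically
distributed (i.i.d.)\ shocks, the splitting condition makes the transition
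operator a contraction in the Kolmogorov distance
\citep{DF,BL,BM}. Second, related mixing conditions give stability for monotone
Markov chains on partially ordered spaces \citep{HP,KS,FS,KMS}. To use these
results with Markov shocks, one usually requires the pair $(X_t,Z_t)$ to be a
monotone chain. Third, dependent shocks can be handled without this
requirement. \citet{DM} do so for finitely many maps selected by a Markov
chain, and FSTW do so for general regenerative shocks. To our knowledge, the
argument of FSTW is the only existing proof of their theorem.

The i.i.d.\ theory describes the state at the $n$-th regeneration time. The
difficulty is to pass from there to a fixed date $t$, because the state depends
on the lengths of the preceding cycles. FSTW do this by coupling the last $k$
cycles before $t$ with a stationary version of those cycles.

We look back one cycle only. Consider the distribution of $X_t$ restricted to
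the event that $t$ is a regeneration time. Its deviation from the proposed
limit satisfies a renewal equation. The splitting condition removes a fixed
fraction $\varepsilon$ of the deviation in each cycle, apart from an error in
total mass, and the scalar renewal theorem makes that error vanish. The upper
limit $L$ of the size of the deviation therefore satisfies
$L\le(1-\varepsilon)L$, and so $L=0$.

Section~\ref{sec:model} sets out the model, states the theorem and compares the
two proofs. Section~\ref{sec:concl} concludes. The Appendix contains all
proofs.

\section{The Main Model}\label{sec:model}

Let $(\mathcal Z,\mathcal B_{\mathcal Z})$ be a measurable space, and let
$f:[a,b]\times\mathcal Z\to[a,b]$ be measurable and increasing in its first
argument.\footnote{Increasing means non-decreasing. No continuity is assumed.}
The sequence $\{X_t\}$ follows \eqref{eq:srs} from a point $X_0\in[a,b]$. The
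sequence $\{Z_t\}$ is \emph{regenerative}: there are finite integer-valued
random times $0=T_{-1}\le T_0<T_1<\cdots$ such that the \emph{cycles}
\[
\eta_n=(\tau_n,Z_{T_{n-1}},\ldots,Z_{T_n-1}),\qquad \tau_n=T_n-T_{n-1},
\]
are independent for $n\ge0$ and have a common distribution for $n\ge1$. We write
$\tau=\tau_1$ and assume that
\begin{equation}\label{eq:tau}
\E\tau<\infty\qquad\text{and}\qquad \gcd\{k:\Prob(\tau=k)>0\}=1 .
\end{equation}
Put $\lambda=1/\E\tau\in(0,1]$. We use the discrete renewal theorem of
\citet{EFP}, in its delayed form \citep[Chapter~XIII]{Feller}. It states that
if $T_0$ is finite and the increments $\tau_1,\tau_2,\ldots$ are i.i.d.,
independent of $T_0$ and satisfy \eqref{eq:tau}, then
\begin{equation}\label{eq:renewal}
u_t:=\Prob(T_n=t\text{ for some }n\ge0)\to\lambda,\qquad t\to\infty .
\end{equation}

\subsection{The splitting condition}

Define random increasing maps of $[a,b]$ into itself by
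\[
\Phi_0(x)=x,\qquad \Phi_{l+1}(x)=f(\Phi_l(x),Z_{T_0+l}),\qquad \Phi=\Phi_\tau .
\]
Thus $\Phi$ moves the state through the cycle $\eta_1$, and $\Phi_l(x)$ is
$\widetilde X^{(x)}_l$ in the notation of FSTW. The \emph{splitting condition}
is that, for some $c\in[a,b]$,
\begin{equation}\label{eq:split}
\varepsilon:=\min\bigl\{\Prob(\Phi(b)\le c),\ \Prob(\Phi(a)\ge c)\bigr\}>0 .
\end{equation}

Let $\mathcal I$ consist of the intervals $[a,r]$ and $[a,r)$ with
$a\le r\le b$. These are exactly the sets $I\subset[a,b]$ for which
$a\le x\le y\in I$ implies $x\in I$. Hence the preimage of a member of
$\mathcal I$ under an increasing map is again in $\mathcal I$. For a finite
signed measure $\nu$ on $[a,b]$, put
\[
\|\nu\|=\sup_{I\in\mathcal I}|\nu(I)| .
\]
For probability distributions, $\|\nu-\nu'\|$ is the uniform (Kolmogorov)
distance between their distribution functions.

The splitting condition is used only through the following observation, which
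goes back to \citet{DF}.

\begin{lem}\label{lem:split}
Under \eqref{eq:split}, for each $I\in\mathcal I$ there is an event $B_I$ with
$\Prob(B_I)\ge\varepsilon$ on which $\Phi^{-1}I$ is either $\emptyset$ or
$[a,b]$.
\end{lem}

\subsection{Regenerative driving process}

Let $G_n^{(x)}$ be the distribution of the state at time $T_n$ when the
recursion is started from $x$ at time $T_0$.

\begin{theorem}[FSTW, Theorem~2]\label{thm:main}
Assume \eqref{eq:tau} and \eqref{eq:split}.
\begin{enumerate}
\item[(i)] There is a distribution $\pi$ on $[a,b]$ such that
$\sup_x\|G_n^{(x)}-\pi\|\le(1-\varepsilon)^n$ for all $n\ge1$.
\item[(ii)] Let $Y$ have distribution $\pi$ and be independent of the cycles.
For every initial value $X_0$, as $t\to\infty$,
\[
\Delta_t:=\sup_{r}\sup_{A\in\mathcal B_{\mathcal Z}}
\Bigl|\Prob(X_t\le r,\,Z_t\in A)
-\lambda\sum_{l\ge0}\Prob\bigl(\tau>l,\ \Phi_l(Y)\le r,\ Z_{T_0+l}\in A\bigr)
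\Bigr|\to0 .
\]
In particular, taking $A=\mathcal Z$, the distribution of $X_t$ converges in the
uniform distance to
\[
\mu(\cdot)=\lambda\sum_{l\ge0}\Prob\bigl(\tau>l,\ \Phi_l(Y)\in\cdot\,\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
The arXiv text of FSTW has $Z_{T_0+l-1}$ where (ii) has $Z_{T_0+l}$. This is a
misprint. For instance, let $f\equiv a$ and $T_n=n+1$, with $Z_0$ constant and
$Z_1,Z_2,\ldots$ fair coin tosses. The printed formula would make the limit
distribution of $Z_t$ a point mass.
\end{rem}

\begin{rem}
The trajectories started from $a$ and from $b$ bracket all others. The
convergence in (ii) is therefore uniform over initial values, including random
ones that depend on the shocks.
\end{rem}

\begin{example}\label{ex:bits}
Let $f(x,z)=(x+z)/2$ on $[0,1]$, let the $Z_t$ be i.i.d.\ and uniform on
$\{0,1\}$, and let $T_n=n$. Then \eqref{eq:split} holds with $c=1/2$, and
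$\pi=\mu$ is Lebesgue measure. Each $X_t$ takes finitely many values, so there
is no convergence in total variation. Thus Theorem~\ref{thm:main} cannot be
obtained by applying the limit theorem for regenerative processes to the pair
$(X_t,Z_t)$.
\end{example}

FSTW also mention rates of convergence (their Remark~3). The estimates in our
proof transfer rates from \eqref{eq:renewal}, where they are classical
\citep[see][Chapter~II]{Lindvall}, to the recursion. This by-product is not
needed for Theorem~\ref{thm:main}.

\begin{cor}\label{cor:rates}
Assume \eqref{eq:tau} and \eqref{eq:split}, and put
$e_t=\Prob(T_0\ge t)+|u_t-\lambda|$.
\begin{enumerate}
\item[(a)] If $\E\tau^{1+p}<\infty$ and $e_t=O(t^{-p})$ for some $p>0$, then
$\Delta_t=O(t^{-p})$.
\item[(b)] If $\E e^{\gamma\tau}<\infty$ and $e_t=O(e^{-\gamma t})$ for some
$\gamma>0$, then $\Delta_t\to0$ exponentially fast.
\end{enumerate}
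\end{cor}

\subsection{Discussion}

The original proof first obtains the i.i.d.\ theorem by coupling four
trajectories. It then invokes convergence in total variation of the block of
cycles preceding date $t$, couples that block with a stationary one, and
compares three auxiliary chains. Finally it truncates the age of the current
cycle. Limits are taken in the date, the block length and the truncation level,
and the derivation of the joint statement is omitted.

The proof below has no couplings, auxiliary chains or truncation. It uses the
contraction mapping theorem, dominated convergence and \eqref{eq:renewal}, and
it gives the joint statement directly. The last of these inputs concerns only
the times $T_n$. It cannot be dispensed with, since it is the special case of
(ii) in which $f\equiv a$ and $Z_t$ indicates whether $t$ is a regeneration
time.

Several ingredients are not new. Step~1 is the contraction argument of
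\citet{DF} and \citet{BL}; see also \citet{BM}. Its application to whole cycles
and the formula for $\mu$ are from FSTW. Following preimages of half-lines
instead of trajectories is the idea behind the duality of \citet{Siegmund} and
\citet{AS}. Decomposing at the last regeneration time, as in Steps~2 and~3, is
standard in renewal theory \citep{Asmussen}. Our contribution is the use of
Lemma~\ref{lem:split} inside the renewal equation in Step~2, which replaces the
coupling construction.

\section{Conclusion}\label{sec:concl}

The splitting condition contracts the distribution of the state at regeneration
times whether those times are indexed by cycle or by date. Indexing by date
adds only an error in total mass, which the renewal theorem controls. This
suffices for the whole of the FSTW theorem, on which their economic
applications rest.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
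\setcounter{equation}{0}

We write $\E[\xi;B]$ for $\E[\xi\ind_B]$. Quantities such as
$\nu(\Phi^{-1}I)=\int\ind\{\Phi(x)\in I\}\,\nu(dx)$ are random variables by
Fubini's theorem.

\subsection*{Proof of Lemma~\ref{lem:split}}

\begin{proof}
If $c\in I$, take $B_I=\{\Phi(b)\le c\}$. On this event $\Phi(x)\le c$ for all
$x$, so $\Phi^{-1}I=[a,b]$. If $c\notin I$, take $B_I=\{\Phi(a)\ge c\}$. On this
event $\Phi(x)\ge c$ for all $x$, so $\Phi^{-1}I=\emptyset$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{Step 1: the distribution $\pi$.}
For a distribution $\nu$ on $[a,b]$, put
$K\nu(\cdot)=\E\,\nu(\Phi^{-1}\cdot)$. Then $G_n^{(x)}=K^n\delta_x$, because the
cycles $\eta_1,\eta_2,\ldots$ are i.i.d. For two distributions $\nu,\nu'$ and
$I\in\mathcal I$, the quantity $|(\nu-\nu')(\Phi^{-1}I)|$ vanishes on $B_I$ and
never exceeds $\|\nu-\nu'\|$. Hence
\[
\|K\nu-K\nu'\|\le(1-\varepsilon)\|\nu-\nu'\| .
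\]
A uniform limit of distribution functions is a distribution function, so the
distributions on $[a,b]$ form a complete metric space. Thus $K$ has a fixed
point $\pi$, and $\|K^n\delta_x-\pi\|\le(1-\varepsilon)^n$. This proves (i).

\medskip
\emph{Step 2: regeneration at a given date.}
For $t\in\mathbb Z$, define
\[
m_t(\cdot)=\sum_{n\ge0}\Prob(T_n=t,\ X_{T_n}\in\cdot\,),
\qquad D_t=m_t-\lambda\pi .
\]
The measure $m_t$ has total mass $u_t\le1$, and it is zero for $t<0$. Therefore
$\|D_t\|\le1$ and $D_t([a,b])=u_t-\lambda$. We claim that $\|D_t\|\to0$.

The pair $(T_n,X_{T_n})$ is a function of $\eta_0,\ldots,\eta_n$. The cycle
$\eta_{n+1}$ is independent of these and is distributed as $\eta_1$. So, for
every $s\in\mathbb Z$ and every measurable $h\ge0$,
\begin{equation}\label{eq:indep}
\sum_{n\ge0}\E\bigl[h(X_{T_n},\eta_{n+1});\,T_n=s\bigr]
=\E\int h(x,\eta_1)\,m_s(dx).
\end{equation}
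A regeneration at date $t$ either is the one at $T_0$ or ends a cycle that began
at $t-k$ for some $k\ge1$. Apply \eqref{eq:indep} with $s=t-k$ and
$h(x,\eta_1)=\ind\{\tau=k,\ \Phi(x)\in I\}$, and sum over $k$, to get
\[
m_t(I)=\Prob(T_0=t,\ X_{T_0}\in I)+\E\,m_{t-\tau}(\Phi^{-1}I).
\]
Subtracting $\lambda\pi(I)=\E\,\lambda\pi(\Phi^{-1}I)$ gives the same equation
with $D$ in place of $m$. On $B_I$, the value of $D_{t-\tau}(\Phi^{-1}I)$ is $0$
or $u_{t-\tau}-\lambda$. Hence, for every $I\in\mathcal I$,
\begin{equation}\label{eq:key}
|D_t(I)|\le\Prob(T_0=t)+\E|u_{t-\tau}-\lambda|
+\E\bigl[\|D_{t-\tau}\|;\,B_I^c\bigr].
\end{equation}
Let $L=\limsup_{t\to\infty}\|D_t\|$. Since $\|D_s\|\le L+(\|D_s\|-L)^+$ and
$\Prob(B_I^c)\le1-\varepsilon$, we obtain
\[
\|D_t\|\le(1-\varepsilon)L+\Prob(T_0=t)+\E|u_{t-\tau}-\lambda|
+\E\bigl(\|D_{t-\tau}\|-L\bigr)^+ .
\]
The last three terms tend to zero as $t\to\infty$: the first because $T_0$ is
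finite, and the other two by bounded convergence, using \eqref{eq:renewal} and
the definition of $L$. Thus $L\le(1-\varepsilon)L$, and so $L=0$.

\medskip
\emph{Step 3: arbitrary dates.}
Fix $r$ and $A$, and let $I=\{x\in[a,b]:x\le r\}$. If $T_0\le t$, then $t$ lies
in exactly one cycle, which began at $t-l$ for some $l\ge0$. Apply
\eqref{eq:indep} with $s=t-l$ and
$h(x,\eta_1)=\ind\{\tau>l,\ \Phi_l(x)\in I,\ Z_{T_0+l}\in A\}$, and sum over
$l$, to get
\[
\Prob(X_t\le r,\ Z_t\in A,\ T_0\le t)
=\sum_{l\ge0}\E\bigl[m_{t-l}(\Phi_l^{-1}I);\ \tau>l,\ Z_{T_0+l}\in A\bigr].
\]
The limit claimed in (ii) is this same sum with $\lambda\pi$ in place of
$m_{t-l}$. Since $\Phi_l^{-1}I\in\mathcal I$, it follows that
\begin{equation}\label{eq:final}
\Delta_t\le\Prob(T_0>t)+\sum_{l\ge0}\Prob(\tau>l)\,\|D_{t-l}\| .
\end{equation}
As $\sum_{l\ge0}\Prob(\tau>l)=\E\tau<\infty$, the right-hand side tends to zero
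by Step~2 and dominated convergence. This proves (ii).
\end{proof}

\subsection*{Proof of Corollary~\ref{cor:rates}}

\begin{proof}
For $t\in\mathbb Z$, let $w(t)=(1+\delta t^+)^p$ in case (a), and let
$w(t)=e^{\delta t^+}$ with $\delta<\gamma$ in case (b). By dominated convergence
we may choose $\delta>0$ so that $\E w(\tau)\le1+\varepsilon/2$. Since $w\ge1$,
this gives $\E[w(\tau);B_I^c]\le1-\varepsilon/2$ for every $I\in\mathcal I$.

Let $M_t=\sup_{s\le t}w(s)\|D_s\|$, which is finite. Multiply \eqref{eq:key} by
$w(t)$, and use the bound $w(t)\le w(\tau)w(t-\tau)$ and the hypothesis on
$e_t$. This gives $w(t)\|D_t\|\le C+(1-\varepsilon/2)M_t$, with $C$ independent
of $t$. As $M_t$ is increasing, $M_t\le C+(1-\varepsilon/2)M_t$, and so
$M_t\le2C/\varepsilon$. Since $w(t)\le w(l)w(t-l)$, inequality \eqref{eq:final}
now yields
\[
w(t)\Delta_t\le w(t)\Prob(T_0>t)
+\frac{2C}{\varepsilon}\sum_{l\ge0}w(l)\Prob(\tau>l).
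\]
In both cases the right-hand side is bounded in $t$.
\end{proof}

\end{document}
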